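\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Hs}{\mathbb{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\negl}{\mathrm{negl}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Prescribing the spectrum of a deformed Gaussian Wigner matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask which spectra can be obtained from a GOE or GUE matrix $W_N$ by adding a real diagonal matrix $D_N$ that may depend on $W_N$. This is the additive inverse eigenvalue problem, a square system of $N$ real polynomial equations. Its classical solvability criterion requires eigenvalue gaps of order $1$. We solve it in the regime where the gaps are of order $1/N$. Every configuration that is close to the quantiles of the semicircular distribution and is not too clustered is, after a dilation by a factor $1+o(1)$, exactly the spectrum of $W_N+D_N$ for some $D_N$ of norm at most $N^{-1/2+\alpha}$, with probability tending to one. Here $\alpha>0$ is arbitrarily small. In particular, a deformation of this size can cancel the fluctuations of all linear spectral statistics at once, or turn the spectrum into a Gaussian beta ensemble with any positive parameter.
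\end{abstract}

\maketitle

\section{Introduction}

By Wigner's Theorem \cite{Wigner}, the empirical spectral measure of a Wigner matrix $W_N$ converges to the semicircular distribution. If a real diagonal matrix $D_N$ is added, the limit becomes a free convolution \cite{Pastur}. When $D_N$ is deterministic, the spectrum of $W_N+D_N$ is understood far beyond this first order. Linear spectral statistics have Gaussian fluctuations of order one, with a covariance that depends on $D_N$ only through its limiting spectral measure. This was proved by Ji and Lee \cite{JiLee} and, with no assumption on the support of that measure, by Dallaporta and F\'evrier \cite{DF}. For regular deformations, the eigenvalues are rigid and their local statistics are those of the GOE or GUE \cite{LSSY}.

These results describe the spectrum produced by a given deformation. This paper is about the converse: given $W_N$, which spectra are produced by \emph{some} diagonal deformation? The question goes back to Downing and Householder \cite{DH} and is known as the additive inverse eigenvalue problem; see \cite{ChuGolub} for a survey. There are as many unknowns as equations, and the difficulty is to find a real solution. The basic results are the following.

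\begin{thm}[Friedland \cite{Friedland}, Hadeler \cite{Hadeler}]\label{old}
Let $A$ be a real symmetric $N\times N$ matrix and let $\theta_1<\dots<\theta_N$. There are at least one and at most $N!$ complex diagonal matrices $D$ such that $A+D$ has eigenvalues $\theta_1,\dots,\theta_N$. There is a real one if
\[\min_i(\theta_{i+1}-\theta_i)\geq 2\sqrt3\,\max_i\Big(\sum_{j\neq i}A_{ij}^2\Big)^{1/2}.\]
\end{thm}

For $A=W_N$ this criterion asks for gaps of order $1$, so that $W_N$ is a small perturbation of $D$. We know of no solvability result for gaps of order $1/N$, where the eigenvectors are delocalized. For square random polynomial systems with independent Gaussian equations, the existence of real solutions with high probability is due to Subag \cite{Subag}. Our equations are strongly dependent.

From now on $W_N$ is a GOE or GUE matrix with limiting spectrum $[-2,2]$. We call $\theta=(\theta_1<\dots<\theta_N)$ \emph{$\eta$-admissible} if it satisfies \ref{H1}--\ref{H3} of Section \ref{model}. These hypotheses say that $\theta$ is rigid, that its logarithmic energy is moderate, and that its gaps are not extremely small. Here is the main result.

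\begin{thm}\label{main}
Let $0<\alpha\le10^{-3}$, $\eta=\alpha/1000$ and $t=N^{-1+\alpha}$. Let $\theta$ be $\eta$-admissible. With probability tending to $1$, uniformly in $\theta$, there is a real diagonal matrix $D_N$ with $\|D_N\|\le N^{-1/2+\alpha}$ such that the eigenvalues of $W_N+D_N$ are exactly
\[\sqrt{1+t}\,\theta_1,\ \dots,\ \sqrt{1+t}\,\theta_N .\]
\end{thm}

The sign of the dilation matters. We have $\Tr(W_N+D_N)^2\ge\sum_{i\ne j}|(W_N)_{ij}|^2=N+O_\Prob(1)$, whereas $\sum\theta_i^2=N+O(N^{\eta/2})$. So the probability that $\sqrt{1-t}\,\theta$ is attained, by a real diagonal matrix of any size, tends to $0$.

Let $h_1<\dots<h_N$ be the zeros of $x\mapsto He_N(\sqrt N x)$, where $He_N$ is the monic Hermite polynomial for the standard Gaussian weight.

\begin{cor}\label{cor}
The conclusion of Theorem \ref{main} holds in each of the following cases.
\begin{enumerate}[label=(\arabic*)]
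\item $|\theta_i-h_i|\le C/N$ and $\theta_{i+1}-\theta_i\ge1/(CN)$ for all $i$, where $C$ is any fixed constant.
\item $\theta$ is a Gaussian beta ensemble with any fixed parameter $\beta'>0$, independent of $W_N$.
\end{enumerate}
\end{cor}

Taking $\theta=h$ makes every linear spectral statistic deterministic on an event of probability $1-o(1)$. By (2), changing only the diagonal of a GOE matrix can give it GUE or GSE eigenvalues, or make it isospectral to a slightly dilated independent copy. The empirical measure of $D_N$ tends to $\delta_0$ in all these cases. For a deterministic $D_N$ this would force the fluctuations of the undeformed matrix. Thus neither the central limit theorem nor local universality restricts what a dependent diagonal can do.

Theorem \ref{main} has limitations. The entries are Gaussian, the targets are macroscopically semicircular, and the proof gives no efficient algorithm. We do not treat general Wigner matrices or general free convolutions. No attempt is made to optimize the exponents.

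We now describe the proof. We take a nonnegative function $w$ supported extremely close to the matrices with the prescribed spectrum, and average its translates over a random diagonal matrix. The average $L$ is positive only at matrices for which the problem is almost solvable. The main step shows that $L$ is within $e^{-N}$ of a polynomial of degree $N^{2-c}$. For this we average one diagonal entry at a time. The remaining rotational symmetry turns each step into a rank one spherical integral, which contracts all high frequencies. A heat kernel estimate and one-dimensional interpolation then show that the polynomial is much larger than $e^{-N}$ with high probability. Finally we show that some approximate solution is well conditioned, and correct it by Newton's method.

Several ideas come from elsewhere. Proving positivity by separating low and high frequencies follows Bourgain \cite{Bourgain}. Gaining decay by averaging over directions is Kaufman's method for projection theorems \cite{Kaufman}. Treating the coordinates one after another is reminiscent of \cite{GPS}. Lemma \ref{kane} is a form of Kane's strong anticoncentration \cite{Kane}. Fourier analysis and concentration were used by Barvinok and Rudelson \cite{BR} to solve underdetermined real quadratic systems.

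Section \ref{model} presents the model and defines $L$. Section \ref{prelim} collects general tools, and Section \ref{conc} contains the concentration bounds. The polynomial approximation is proved in Section \ref{approx}, positivity in Section \ref{pos}, and Theorem \ref{main} in Section \ref{exact}. Appendix \ref{rig} records the rigidity estimate that we use, and Appendix \ref{ex} proves Corollary \ref{cor}.

\section{Presentation of the model}\label{model}

Let $\Hs$ be the space of real symmetric ($\beta=1$) or complex Hermitian ($\beta=2$) $N\times N$ matrices, with $A\cdot B=\Tr AB$. Put $\omega=\sqrt{\beta/2}$, so that $n=\dim\Hs=\omega^2N^2+O(N)$. We write $|A|$ for the Hilbert--Schmidt norm, $\|A\|$ for the operator norm, $A^\circ$ for the traceless part and $\lambda(A)$ for the ordered eigenvalues. For a vector $u$, $u^\circ$ is $u$ minus its mean. The letter $U$ denotes a Haar orthogonal or unitary matrix, and $A^U=U^*AU$. A function is \emph{invariant} if it is unchanged by these conjugations.

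Let $\gamma$ denote the standard Gaussian measure on $\Hs$, and also its density. Let $G$ have law $\gamma$, and set $W_N=G/(\omega\sqrt N)$. For functions, $\|\cdot\|$ is the norm of $L^2(\gamma)$. The ordered eigenvalues of $W_N$ have density
\[p_N=Z_\beta^{-1}e^{-\beta\mathcal H},\qquad \mathcal H(\theta)=\frac N4\sum_i\theta_i^2-\sum_{i<j}\log(\theta_j-\theta_i).\]
Let $q_i$ be the quantile of order $(i-\frac12)/N$ of the semicircular distribution. The hypotheses on the target are:
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} $\sum_i(\theta_i-q_i)^2\le N^{-1+\eta}$;
\item\label{H2} $p_N(\theta)\ge N^{(1-\eta)N}$;
\item\label{H3} $\theta_{i+1}-\theta_i\ge\exp(-N^\eta)$ for all $i$.
\end{enumerate}
For comparison, $p_N=N^Ne^{O(N)}$ at a typical spectrum.

Set $K=\omega\sqrt{3Nt}$. Then $K\asymp N^{\alpha/2}$, $K\le2N^{1/2000}$ and $N^\eta\asymp K^{1/500}$. We use the parameters
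\[\delta=e^{-K^4},\quad k_0=\lceil K^{15}\rceil,\quad k=\lceil K^{40}\rceil,\quad J=\lfloor N^2K^{-1/16}\rfloor,\quad a_0=N-\lceil NK^{-4}\rceil .\]
Throughout, $N$ is large and $c,C$ are positive constants independent of $N$ and $\theta$. A quantity is \emph{negligible}, written $\negl$, if it is $O(e^{-cK^6N})$. ``With high probability'' means with probability tending to $1$.

We work with $G$, for which the target is $\Lambda=\omega\sqrt{N(1+t)}\,\theta$. Put $\Lambda_0=\omega\sqrt N q$, and let $p$ be the density of $\lambda(G)$. By \ref{H1}, dilating $\theta$ by $\sqrt{1+t}$ changes $\mathcal H$ by $O(K^4)$. Hence
\begin{equation}\label{target}
|\Lambda-\sqrt{1+t}\,\Lambda_0|^2\le2N^\eta,\qquad p(\Lambda)\ge C^{-N}N^{N/2-\eta N},\qquad \Lambda_{i+1}-\Lambda_i\ge e^{-K}.
\end{equation}

\subsection*{The weight} Let $\sigma$ be the law of $(\diag\Lambda)^U$. Let $\varphi$ be the $N^4$-fold convolution of the uniform density on the ball of radius $\delta N^{-4}$ in $\Hs$. Define
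\[\Psi=A\,\sigma*\varphi,\qquad w=\Psi/\sqrt\gamma ,\]
where $A\le e^{CN^2}$ is chosen so that $\int w\,d\gamma=1$. Then $w$ is nonnegative and invariant, and $|\lambda(X)-\Lambda|\le\delta$ on its support. The Fourier transform of $\varphi$ is at most $(CN^6/(\delta|\Xi|))^{N^4}$ in modulus. Therefore
\begin{equation}\label{tail}
\int_{|\Xi|>\delta^{-2}}|\hat\Psi(\Xi)|^2d\Xi=\negl .
\end{equation}
Here $\hat\Psi$ is the unitary Fourier transform on $\Hs$, with kernel $e^{i\Xi\cdot X}$.

\subsection*{The random diagonal} For $1\le a\le a_0$ let $m=m_a=N-a+1$, and let $I_a$ be the projection on the last $m$ coordinates. The matrices $V_a=E_{aa}-I_a/m$ are diagonal, traceless and pairwise orthogonal, with $|V_a|^2=1-1/m$. For $X\in\Hs$, let $X_a$ be the traceless part of its lower right $m\times m$ corner. Then $X\cdot V_a$ is the first diagonal entry of $X_a$. Let
\[D=\sum_{a\le a_0}d_aV_a,\qquad d_a\ \text{independent and uniform on }[-K,K].\]
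Note that $\|D\|\le K(2+\log N)$. Let $\Pi$ be the conditional expectation under $\gamma$ given the traceless part. For a function $g$ define
\[g_a=\E\,g\Big(\cdot+\sum_{a'<a}d_{a'}V_{a'}\Big),\qquad \mathcal Ag=g_{a_0+1}=\E\, g(\cdot+D).\]
Our main object is $L=\Pi\mathcal Aw$. If $g$ is invariant, then $g_a$ is invariant under rotations of the last $m_a$ coordinates.

\section{Preliminary results}\label{prelim}

\subsection{Linear algebra}
For a Hermitian matrix $A$ of size $m$, set
\[v_j(A)=\min\{|A-\tau I-Z|:\ \tau\in\R,\ \rank Z\le j\},\qquad [A]_j=\frac{v_j(A)}{\omega m},\qquad[A]=[A]_0 .\]
The function $v_j$ is $1$-Lipschitz and does not increase under compression to a subspace. By the Eckart--Young theorem, it is the minimum of $|\lambda_I^\circ|$ over all subfamilies $\lambda_I$ of $m-j$ eigenvalues.

\begin{lem}\label{trim}
If $|A|\le\delta^{-3}$ and $v_j(A)\ge1$, there is a set $I$ with $|I|>m-j$ such that $|\lambda_I^\circ|\ge v_j(A)$ and $\|\lambda_I^\circ\|_\infty\le3K^2j^{-1/2}|\lambda_I^\circ|$.
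\end{lem}
\begin{proof}
For some $i<j$ we have $v_{i+1}^2\ge e^{-6K^4/j}v_i^2$. Let $I$ be optimal for $v_i$. Removing the point farthest from the mean gives $\|\lambda_I^\circ\|_\infty^2\le v_i^2-v_{i+1}^2\le6K^4j^{-1}v_i^2$.
\end{proof}

\subsection{Haar measure}
If $f$ is $\kappa$-Lipschitz on $SO(m)$ or $SU(m)$, then \cite[Chapter 5]{Meckes}
\begin{equation}\label{haar}
\Prob(|f-\E f|\ge r)\le2\exp(-cmr^2/\kappa^2).
\end{equation}
We apply this only to functions of a conjugated Hermitian matrix, for which the determinant plays no role. Let $v$ be uniform on the unit sphere of a space of dimension at most $N$, and let $Q$ be a projection of rank $l$ in that space. Then $|Qv|^2$ has a beta distribution, whence
\begin{equation}\label{small}
\Prob(|Qv|^2\le u)\le C^Nu^{l/2}.
\end{equation}

\subsection{The Bargmann transform}
For $z=x+iy$ with $x,y\in\Hs$, let
\[\mathcal Bg(z)=\int g(X)e^{z\cdot X-z\cdot z/2}d\gamma(X),\qquad d\mu_g=\pi^{-n}|\mathcal Bg(z)|^2e^{-|z|^2}dx\,dy .\]
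The measure $\mu_g$ has mass $\|g\|^2$ and inherits the rotational symmetries of $g$. The transform $\mathcal B$ sends Hermite polynomials of degree $j$ to homogeneous polynomials of degree $j$, and multiplication by $z\cdot V$ is adjoint to differentiation along $V$ \cite[Chapter 1]{Folland}. Let $T_s$ be the Ornstein--Uhlenbeck semigroup, which multiplies the degree $j$ component by $e^{-sj}$. Let $T_s^\circ$ be the same semigroup acting only on the traceless part of the variable. The following standard facts result.
\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} Under $\mu_g$, $x$ is distributed as $(X+G)/2$ and $y$ as $\Xi+G/2$. Here $X$ has density $|g\sqrt\gamma|^2$, $\Xi$ has density $|\widehat{g\sqrt\gamma}|^2$, and $G$ is independent of them.
\item\label{B2} Let $z_F$ be the projection of $z$ on a subspace $F\subset\Hs$. Under $\mu_g$, $|z_F|^2$ is a mixture of the laws $\mathrm{Gamma}(\dim F+j)$, $j\ge0$. The $j$-th weight is the squared norm of the component of $g$ of degree $j$ in the variables of $F$.
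\item\label{B3} $\mu_{g(\cdot+D)}$ is the image of $e^{2x\cdot D-|D|^2}\mu_g$ under $z\mapsto z-D$. Also $\mathcal BT_sg(z)=\mathcal Bg(e^{-s}z)$, so $\mu_{T_sg}$ is at most $e^{2sn}$ times the image of $\mu_g$ under $z\mapsto e^sz$. The same holds for $T_s^\circ$, with only $z^\circ$ dilated.
\item\label{B4} For real $d,d'$ and $V\in\Hs$,
\[\int g(\cdot+dV)\,\overline{g(\cdot+d'V)}\,d\gamma=e^{-dd'|V|^2}\int e^{(d+d')x\cdot V-i(d-d')y\cdot V}d\mu_g .\]
\end{enumerate}

\subsection{Polynomials}
\begin{lem}\label{kane}
Let $P$ be a real polynomial on $\Hs$ of degree at most $N^2$. Outside a set of $\gamma$-measure $O(1/N)$, the matrix $Y$ satisfies
\[|P(Y')-P(Y)|\le\big(e^{N^{10}|Y'-Y|}-1\big)|P(Y)|\qquad\text{for all }Y'\in\Hs .\]
\end{lem}
\begin{proof}
If $f$ is a polynomial in one variable of degree at most $N^2$, then $|f'|>N^9|f|$ only within distance $N^{-7}$ of a root. This set has Gaussian measure at most $N^{-5}$. Pairing with an independent Gaussian vector gives the bound $2N^{-5}$ for vector-valued $f$. Apply this to $\nabla^jP$ along each coordinate of $\Hs$, for each $j\le N^2$. Outside a set of measure $O(1/N)$ we get $|\nabla^{j+1}P(Y)|\le N^{10}|\nabla^jP(Y)|$ for all $j$. Taylor's formula concludes.
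\end{proof}

\section{Concentration bounds}\label{conc}

\subsection{Localization under $\mu_g$}
Call $g$ \emph{tame} if, for every $1$-Lipschitz $f:\Hs\to\R$ and every real $u$,
\[\int e^{u(f(x)-\E f(G/\sqrt2))}d\mu_g\le e^{C(K^5N+u^2)} .\]
Call $x$ \emph{regular} if $\|x\|\le K^3\sqrt N$ and $|[x_a]^2-\frac12|\le N^{-0.45}$ for all $a\le a_0$.

\begin{lem}\label{tame}
\begin{enumerate}[label=(\roman*)]
\item An invariant $g$ with $\|g\|^2\le e^{K^5N}$, supported in $\{|\lambda(X)-\Lambda|\le10\sqrt N\}$, is tame.
\item Up to the value of $C$, tameness is preserved by translations of norm at most $2K\sqrt N$, by $T_s$ and $T_s^\circ$ for $s\le K/N$, and by superpositions with coefficients of total mass at most $C^N$.
\item If $g$ is tame, then $\mu_g(x\text{ is not regular})$ is negligible. Moreover, a negligible set remains negligible when $\mu_g$ is multiplied by $e^{2K|x|}$, or by $e^{2x\cdot D'}$ with $|D'|\le2K\sqrt N$.
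\item If $g$ is tame and $\mu_g(|y|>\delta^{-3})$ is negligible, then so is $\mu_g([y]_k^2<\frac12-N^{-0.3})$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) In \ref{B1}, replace the eigenvalues of $X$ by those of an independent Gaussian matrix, keeping the eigenvectors. This produces a matrix $G'$ with law $\|g\|^2\gamma$, and $|X-G'|\le10\sqrt N+|\lambda(G')-\Lambda|$. By Lemma \ref{rigidity}, the last term has mean $O(\sqrt N)$ under $\gamma$. Now use Gaussian concentration for $(G'+G)/2$ and for $|\lambda(G')-\Lambda|$.

Statement (ii) follows from \ref{B3} and the Cauchy--Schwarz inequality. For (iii), apply the definition to $\|x\|$, $|x_a|$, $|x|$ and linear functions, and use the Chernoff and Cauchy--Schwarz inequalities.

(iv) For a projection $Q$ of rank $N-k$, let $F_Q$ be the space of traceless matrices supported on its range. Its dimension is $\omega^2N^2-O(kN)$. By \ref{B2},
\[\mu_g(|z_{F_Q}|^2\le\omega^2N^2-N^{1.6})\le e^{-cN^{1.2}}\|g\|^2 .\]
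The projections $Q$ have a $\delta^7$-net of cardinality $e^{CK^{44}N}$. So, outside a negligible set, $|z_{F_Q}|^2\ge\omega^2N^2-2N^{1.6}$ for all $Q$. For regular $x$ we have $|x_{F_Q}|^2\le\omega^2N^2(\frac12+N^{-0.45})$. Subtract, and choose $Q$ such that $|y_{F_Q}|=v_k(y)$.
\end{proof}

\subsection{Corners of a randomly rotated matrix}
Put $\ell_0^2=\frac12-K^{-3}$.

\begin{lem}\label{corner}
Let $y\in\Hs$ satisfy $|y|\le\delta^{-3}$ and $[y]_k\ge\frac12$, and let $a\le a_0$.
\begin{enumerate}[label=(\roman*)]
\item Outside an event of negligible probability, $[(y^U)_a]_{k_0}\ge(1-3K^{-4})[y]_k$.
\item Suppose also that $a\le N/2$, $[y]_k^2\ge\frac12-N^{-0.3}$ and $[y]^2\ge\frac12+K^{-1/4}$. There are a subspace $E$ of dimension at most $k$ and an event $\mathcal E$, determined by the restriction of $U^*$ to $E$, such that $\Prob(\mathcal E)\le C^NK^{-N/32}$ and the following holds. Outside $\mathcal E$ and an event of negligible probability, $[(y^U)_a]^2\ge\ell_0^2+K^{-1/2}/8$.
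\end{enumerate}
\end{lem}
\begin{proof}
Apply Lemma \ref{trim} with $j=k$. After subtracting a scalar, $y=y'+y''$, where $y'$ is supported on a subspace $E$ of dimension less than $k$, $y''$ is traceless and supported on $E^\perp$, and
\[|y''|\ge v_k(y),\qquad\|y''\|\le3K^{-18}|y''| .\]
The corner is the compression of $y$ to the span $S$ of the last $m$ columns of $U$. Write $S=S_1\oplus S_2$ orthogonally, with $S_1=S\cap E^\perp$. Then $\dim S_2\le k$. Multiplying $U$ on the left by an independent Haar rotation of $E^\perp$ changes neither its law nor $U^*|_E$. So we may fix $S$ and rotate $y''$ instead.

The norms $f_1=|(y''_{S_1})^\circ|$ and $f_2=|y''_{S_2}|$ of the compressions are $2\|y''\|$-Lipschitz in the rotation. Conjugation acts irreducibly on traceless matrices. This gives $\E f_1^2=(m/N)^2(1+O(k/m))|y''|^2$ and $\E f_2^2\le C(k/N)^2|y''|^2$. By \eqref{haar}, outside a negligible event,
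\[f_1\ge(m/N-2K^{-8})|y''|,\qquad f_2\le2K^{-8}|y''| .\]
Since $y_{S_1}=y''_{S_1}$, we get $v_{k_0}(y_S)\ge v_{k_0}(y_{S_1})\ge f_1-C\sqrt{k_0}\|y''\|$. As $m/N\ge K^{-4}$, this proves (i).

For (ii), let $\mathcal E$ be the event that some unit vector of $E$ has a projection on $S$ of squared length less than $K^{-1/8}$. A net of the unit sphere of $E$ and \eqref{small} give the bound on $\Prob(\mathcal E)$. If $|y''|^2\ge\omega^2N^2(\frac12+\frac12K^{-1/4})$, the bound on $f_1$ already gives the claim.

Otherwise $|y''|\le N$ and $|y'|^2\ge\frac12\omega^2N^2K^{-1/4}$. Outside $\mathcal E$ we have $|y'_{S_2}|=|y'_S|\ge K^{-1/8}|y'|$. Let $\tau$ be the mean eigenvalue of $y_{S_1}$, so that $|\tau|\le C\sqrt N$. Then
\[|y_{S_2}-\tau I|\ge|y'_{S_2}|-f_2-C\sqrt{kN}\ge\tfrac12\omega NK^{-1/4}.\]
Since $\dim S_2\le\dim S_1$, we have $|(y_S)^\circ|^2\ge f_1^2+\frac12|y_{S_2}-\tau I|^2$. Finally $f_1\ge\omega m\ell_0$, and the claim follows.
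\end{proof}

\subsection{Rank one spherical integrals}
Let $v$ be uniform on the unit sphere in dimension $m=m_a$, and put $M=\beta m/2$. Comparing $v$ with a Gaussian vector by Jensen's inequality gives, for regular $x$ and $|u|\le4K$,
\begin{equation}\label{real}
\E e^{u\langle v,x_av\rangle}\le\det(1-ux_a/M)^{-\beta/2}\le\exp\big(u^2/4+N^{-0.4}\big).
\end{equation}
The second inequality follows by expanding the logarithm, since $x_a$ is traceless. It uses only $\|x\|$ and $[x_a]$.

\begin{lem}\label{tilt}
Let $g$ be tame and invariant, and let $D'=\sum d_a'V_a$ with $|d_a'|\le2K$. To each $z$ attach a subspace $E_z$ of dimension at most $k$ and an event $\mathcal E_z$ determined by $U^*|_{E_z}$. Then
\[\int\E_U\big[\one_{\mathcal E_z}e^{2x^U\cdot D'-|D'|^2}\big]d\mu_g\le e^{2N^{0.6}}\int\Prob(\mathcal E_z)\,d\mu_g+\negl .\]
In particular $\|g(\cdot+D')\|^2\le e^{2N^{0.6}}\|g\|^2+\negl$.
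\end{lem}
\begin{proof}
By Lemma \ref{tame}(iii) we may restrict to $\|x\|\le K^3\sqrt N$. Two possible values of $U^*|_{E_z}$ differ by a rotation $O$ with $\rank(O-I)\le2k$. Such a rotation changes $x^U\cdot D'$ by at most $8k\|x\|\|D'\|=o(N^{0.6})$. So the inner expectation is at most $e^{N^{0.6}}\Prob(\mathcal E_z)\,\E_Ue^{2x^U\cdot D'-|D'|^2}$.

The event that $x^U$ is not regular contributes a negligible amount after integration, again by Lemma \ref{tame}(iii). On its complement, reveal the columns of $U$ one by one. The first $a-1$ columns determine the spectrum of $(x^U)_a$, and the next column is uniform in their orthogonal complement. Applying \eqref{real} with $u=2d_a'$ at each step gives the bound $e^{N^{0.6}+o(N^{0.6})}$. The first factor above is in fact $e^{o(N^{0.6})}$. Since $a_0N^{-0.4}\le N^{0.6}$, the product is at most $e^{2N^{0.6}}$.
\end{proof}

Let $d,d'$ be independent and uniform on $[-K,K]$, put $d_\pm=d\pm d'$, and define
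\[\Phi_a(z)=\E_{d,d'}\Big[e^{-dd'|V_a|^2}\,\E_v\exp\langle v,(d_+x_a-id_-y_a)v\rangle\Big].\]
If $g$ is invariant, then \ref{B4} and the symmetry of $g_a$ give
\begin{equation}\label{step}
\|g_{a+1}\|^2=\int\Phi_a\,d\mu_{g_a}.
\end{equation}
We always have $|\Phi_a|\le e^{K^2+2K|x|}$. For regular $x$, \eqref{real} gives $|\Phi_a|\le Ce^{K^2}$. The next estimate exploits the oscillation.

\begin{prop}\label{onestep}
If $x$ is regular, $|y|\le\delta^{-3}$ and $[y_a]_{k_0}\ge\ell\ge\frac12$, then
\[|\Phi_a(z)|\le C\,\E\,\frac{\exp\big(d_-^2(\frac14-\frac12(1-K^{-3})\ell^2)\big)}{\big(1+d_-^2([y_a]^2-\ell^2)\big)^{1/4}}+e^{-K^5}.\]
\end{prop}
\begin{proof}
Let $A=d_+x_a-id_-y_a$. Writing a Gaussian integral in polar coordinates and inverting a Laplace transform gives
\[\E_ve^{\langle v,Av\rangle}=\frac{\Gamma(M)}{2\pi}\int_\R e^{M+ir}\det(M+ir-A)^{-\beta/2}dr .\]
The matrix $H=M-d_+x_a$ satisfies $0<H\le M':=M(1+CK^8N^{-1/2})$. For Hermitian $Q$, $|\det(H+iQ)|=\det H\prod(1+s_i^2)^{1/2}$, where the $s_i$ are the singular values of $H^{-1/2}QH^{-1/2}$. They are at least those of $Q/M'$. We use Stirling's formula, \eqref{real} and $dd'=(d_+^2-d_-^2)/4$. Let $u$ be the vector of eigenvalues of $-d_-y_a/M'$. We obtain
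\[e^{-dd'|V_a|^2}|\E_ve^{\langle v,Av\rangle}|\le Ce^{d_-^2/4}\,\mathcal I(u),\qquad \mathcal I(u)=\sqrt m\int_\R\prod_i\big(1+(\tau-u_i)^2\big)^{-\beta/4}d\tau .\]
Lemma \ref{trim} provides a set $I$, omitting fewer than $k_0$ indices, with $\|u_I^\circ\|_\infty\le K^{-5}|u_I^\circ|$ and $|u_I^\circ|\ge u_*:=|d_-|\omega m\ell/M'$. Translate $u$ so that $u_I$ is centered.

Suppose first that $|u_I|^2\le K^6$, so that $\|u_I\|_\infty\le K^{-2}$. The function $f(\tau)=\log(1+\tau^2)$ satisfies $f''(\tau)\ge2-6\min(\tau^2,1)$ and $\min(\tau^2,1)\le2f(\tau)$. In Taylor's formula the linear term cancels, and we get
\[\sum_{i\in I}f(\tau-u_i)\ge\tfrac m2f(\tau)+(1-6K^{-4})|u_I|^2 .\]
For the other indices,
\[\prod_{i\notin I}\big(1+(\tau-u_i)^2\big)\ge\frac{1+\sum_{i\notin I}u_i^2}{2(1+k_0\tau^2)}\ge\frac{1+|u^\circ|^2-|u_I|^2}{2(1+k_0\tau^2)} .\]
We integrate in $\tau$, and use $e^{-cr}\le C(1+r)^{-1/4}$ with $r=|u_I|^2-u_*^2$. This gives
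\[\mathcal I(u)\le C\big(1+|u^\circ|^2-u_*^2\big)^{-1/4}\exp\big(-\tfrac\beta4(1-6K^{-4})u_*^2\big).\]
Since $\frac\beta4u_*^2=\frac12d_-^2\ell^2(M/M')^2$, this yields the first term of the statement.

Suppose now that $|u_I|^2>K^6$, and drop the factors with $i\notin I$. Each remaining factor is a mixture of indicator functions of intervals centered at $u_i$. The length of an intersection of intervals does not decrease when their centers are contracted. So we may rescale $u_I$ to have $|u_I|^2=K^6$. The first case then gives $\mathcal I(u)\le Ce^{-K^6/5}$, which yields the second term.
\end{proof}

We will use \eqref{step} as follows. Let $g$ be tame and invariant. Suppose that $|\Phi_a|\le\rho$ whenever $x$ is regular and $y$ lies outside a set $\mathcal Y$. By Jensen's inequality $\mu_{g_a}$ is at most the average of the measures $\mu_{g(\cdot+D')}$, where $D'=\sum_{a'<a}d_{a'}V_{a'}$. So \ref{B3} and Lemma \ref{tame} give
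\begin{equation}\label{rec}
\|g_{a+1}\|^2\le\rho\|g_a\|^2+Ce^{K^2}\sup_{D'}\int\one_{\mathcal Y}(y)\,e^{2x\cdot D'-|D'|^2}d\mu_g+\negl .
\end{equation}
If $\mu_g(y\in\mathcal Y)$ is negligible, so is the middle term.

\section{Approximation by a polynomial}\label{approx}

Let $P$ be the orthogonal projection of $L$ on the polynomials of degree at most $J$. It is real and depends only on the traceless part of its argument. This section proves:

\begin{prop}\label{poly}
$\|L-P\|\le e^{-N}$.
\end{prop}

\subsection{A bound on the Fourier transform of the weight}

\begin{lem}\label{weyl}
For all $r>0$ and $\tau\in\R$,
\[\int|\hat\Psi(\Xi)|^2\det\big(1+(\Xi-\tau)^2/r^2\big)^{-\beta}d\Xi\le(Cr)^N/p(\Lambda).\]
\end{lem}
\begin{proof}
Let $\nu$ be the law of $\frac\beta{2r}vv^*$, where $v$ is a standard Gaussian vector. Its characteristic function is $\det(1-i\Xi/r)^{-\beta/2}$. A shift by $\tau$ multiplies $\nu$ by a phase. Since $\Psi\ge0$, the left-hand side is at most $\int|\Psi*\nu*\nu|^2dX$.

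Let $\Delta$ be the Vandermonde determinant. By Weyl's formula, $\Psi\mapsto F=c_N\Psi\Delta^{\beta/2}$ is an isometry from the invariant functions in $L^2(dX)$ onto $L^2$ of the Weyl chamber, for a suitable constant $c_N$. For our $\Psi$ we have $F=w\sqrt p$. By \eqref{target}, $p$ is almost constant on the support of $w$. Hence $\|F\|_{L^1}\le2p(\Lambda)^{-1/2}$.

The spectrum of a rank one Gaussian perturbation has the Dixon--Anderson density \cite{FR}. In terms of $F$, convolution by $\nu$ therefore has the kernel
\[\mathcal K(\lambda,\lambda')=\frac{r^{\beta N/2}}{\Gamma(\beta/2)^N}\,e^{-r\sum(\lambda_i'-\lambda_i)}\bigg(\frac{\Delta(\lambda)\Delta(\lambda')}{\prod_{i,j}|\lambda_i'-\lambda_j|}\bigg)^{1-\beta/2}\]
on the set $\lambda_i<\lambda_i'<\lambda_{i+1}$, where $\lambda_{N+1}=\infty$. The function $f_i(u)=(u-\lambda_i)/(u-\lambda_i')$ decreases to $1$ on $(\lambda_i',\infty)$. Hence the fraction in parentheses equals
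\[\prod_i\frac1{\lambda_i'-\lambda_i}\prod_{j>i}\frac{f_i(\lambda_j)}{f_i(\lambda_j')}\le\prod_i\frac{f_i(\lambda_{i+1})}{\lambda_i'-\lambda_i}=\prod_i\Big(\frac1{\lambda_i'-\lambda_i}+\frac1{\lambda_{i+1}-\lambda_i'}\Big).\]
Integrating one coordinate at a time, the $L^{4/3}$ norm of $\mathcal K(\lambda,\cdot)$ is at most $(Cr)^{N/4}$. By reflection, the same holds for $\mathcal K(\cdot,\lambda')$. By Young's inequality for kernels, $\mathcal K$ maps $L^1$ to $L^{4/3}$ and $L^{4/3}$ to $L^2$, each with norm at most $(Cr)^{N/4}$.
\end{proof}

Let $1\le R\le2\delta^{-2}$. If $[\Xi]_k\le3R$ and $|\Xi|\le\delta^{-2}$, there is an integer $|\tau|\le\delta^{-2}+1$ such that $N-k$ of the eigenvalues satisfy $\sum(\xi_i-\tau)^2\le10R^2N^2$. With $r=R\sqrt N$, the determinant in Lemma \ref{weyl} is then at most $e^{10N}(C\delta^{-4})^k\le C^N$. Summing over $\tau$ and using \eqref{target} and \eqref{tail}, we get
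\begin{equation}\label{energy}
\int_{[\Xi]_k\le3R}|\hat\Psi|^2d\Xi\le(CR)^NN^{\eta N}.
\end{equation}
In particular $\|w\|^2\le e^{3K^4N}$, and $w$ is tame.

\subsection{Decomposition of the weight}
Let $R_*$ be the first power of $2$ exceeding $\delta^{-2}$, and let $R$ range over $\{4,8,\dots,R_*\}$. Partition $\R^N$ into the symmetric sets $S_R=\{\xi:R\le[\diag\xi]_k<2R\}$, omitting the lower bound for $R=4$ and the upper bound for $R=R_*$.

Let $\phi$ be the probability density on $\R^N$ proportional to $\big(\frac{\sin(4|\xi|/N)}{4|\xi|/N}\big)^{2\lceil N^{3/2}\rceil}$. Its mass outside $\{|\xi|\le N/2\}$ is at most $N^{CN}4^{-N^{3/2}}$. Its Fourier transform is supported in the ball of radius $9\sqrt N$. The functions $\chi_R=\one_{S_R}*\phi$ are nonnegative and sum to $1$. They are symmetric and entire, with $|\chi_R(\xi+i\xi')|\le e^{9\sqrt N|\xi'|}$. Define $g^R$ by
\[\widehat{g^R\sqrt\gamma}(\Xi)=\chi_R(\lambda(\Xi))\,\hat\Psi(\Xi),\qquad\text{so that}\quad w=\sum_Rg^R .\]

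A symmetric entire function of the eigenvalues is an entire function of the matrix. By Schur triangularization, the vector of imaginary parts of the eigenvalues of $\Xi+i\Xi'$ has norm at most $|\Xi'|$. The Paley--Wiener--Schwartz theorem then shows that $g^R$ is supported within distance $9\sqrt N$ of the support of $w$. So $g^R$ is invariant and tame. By \eqref{tail}, \eqref{energy} and \ref{B1},
\begin{equation}\label{pieces}
\|g^R\|^2\le(CR)^NN^{\eta N},\qquad\mu_{g^R}(|y|>2\delta^{-2})=\negl,\qquad\mu_{g^R}([y]_k<R-2)=\negl\ \ (R\ge8).
\end{equation}

\subsection{Contribution of the terms with $R\ge8$}
Let $g=g^R$. By invariance of $\mu_g$, \eqref{pieces} and Lemma \ref{corner}(i), we have $|y|\le\delta^{-3}$ and $[y_a]_{k_0}\ge R/2$ outside a $\mu_g$-negligible set. There, for regular $x$, Proposition \ref{onestep} gives
\[|\Phi_a|\le C\,\E e^{-d_-^2R^2/10}+e^{-K^5}\le\frac C{KR}.\]
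Iterating \eqref{rec}, and using $R^{N-a_0}\le C^N$, we find
\[\|\mathcal Ag^R\|^2\le\Big(\frac C{KR}\Big)^{a_0}(CR)^NN^{\eta N}+\negl\le C^NK^{-N/2}N^{\eta N}.\]
There are $O(K^4)$ values of $R$, and $N^\eta\asymp K^{1/500}$. Hence $\sum_{R\ge8}\|\Pi\mathcal Ag^R\|\le e^{-2N}$.

\subsection{Contribution of the term with $R=4$}
Let $s_l=K^{1/8}N^{-1}(1+l/N)$ for $0\le l<N$. Let $c_l$ be the Lagrange coefficients that extrapolate from these nodes to $0$. Their explicit form and the interpolation remainder give
\begin{equation}\label{filter}
\sum_l|c_l|\le(4e)^N,\qquad\Big|1-\sum_lc_le^{-s_lj}\Big|\le(2es_0j/N)^N\quad(j\ge0).
\end{equation}
Write $g^4=\sum_lc_lT^\circ_{s_l}g^4+g$. We have
\[\Pi\mathcal AT^\circ_{s_l}g^4=T_{s_l}\Pi\,\E\,g^4(\cdot+e^{-s_l}D).\]
By Lemma \ref{tilt} and \eqref{pieces}, the function to which $T_{s_l}$ is applied has norm at most $N^N$. The components of degree greater than $J$ are multiplied by at most $e^{-s_0J}\le e^{-NK^{1/17}}$. So the sum over $l$ contributes at most $e^{-2N}$ to $\|L-P\|$.

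It remains to bound $\mathcal Ag$. The function $g$ is invariant and tame, and $\|g\|^2\le C^NN^{\eta N}$. By \ref{B3} and Lemma \ref{tame}(iv), outside a $\mu_g$-negligible set we have $|y|\le\delta^{-3}$ and $[y]_k^2\ge\frac12-N^{-0.3}$. By Lemma \ref{corner}(i) we may add $[y_a]_{k_0}\ge\ell_0$. Proposition \ref{onestep} with $\ell=\ell_0$ and \eqref{rec} give
\begin{equation}\label{crude}
\|g_{a+1}\|^2\le C\|g_a\|^2+\negl\qquad(a\le a_0).
\end{equation}

We improve this for $a\le N/2$. If $x$ is regular and $[y]^2<\frac12+K^{-1/4}$, then $|z^\circ|^2\le n+2N^2K^{-1/4}$. Apply \ref{B2} to the space of traceless matrices. The components of degree $j\ge3N^2K^{-1/4}$ give this set negligible mass. By \eqref{filter}, the other components of $g$ have norm at most $(6eK^{-1/8})^N\|g^4\|$. Therefore
\begin{equation}\label{lowmass}
\mu_g\big([y]^2<\tfrac12+K^{-1/4}\big)\le C^NK^{-N/4}N^{\eta N}.
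\end{equation}

Let $\mathcal Y$ be the set where one of the conditions
\[|y|\le\delta^{-3},\qquad[y_a]_{k_0}\ge\ell_0,\qquad[y_a]^2\ge\ell_0^2+K^{-1/2}/8\]
fails. Outside $\mathcal Y$, for regular $x$, Proposition \ref{onestep} gives
\[|\Phi_a|\le C\,\E\big(1+d_-^2K^{-1/2}/8\big)^{-1/4}+e^{-K^5}\le K^{-1/4}.\]
To bound the middle term of \eqref{rec}, replace $z$ by $z^U$ and use Lemma \ref{tilt}. On the set in \eqref{lowmass} take for $\mathcal E_z$ the sure event, and elsewhere take the event of Lemma \ref{corner}(ii). All other exceptional sets are negligible. We obtain
\[\|g_{a+1}\|^2\le K^{-1/4}\|g_a\|^2+C^NK^{-N/32}N^{\eta N}\qquad(a\le N/2).\]
Together with \eqref{crude} for the remaining steps, this gives $\|\mathcal Ag\|^2\le C^NK^{-N/32}N^{\eta N}\le e^{-4N}$. Proposition \ref{poly} follows. \qed

\section{Positivity of the averaged weight}\label{pos}

On invariant functions, $T_s$ has the following kernel with respect to $\gamma$, where $\rho=e^{-s}$:
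\begin{equation}\label{mehler}
M_s(X,Y)=(1-\rho^2)^{-n/2}\exp\Big(\frac{\rho(|X|^2+|Y|^2)}{2(1+\rho)}\Big)\,\E_U\exp\Big(-\frac{|X-Y^U|^2}{4\sinh s}\Big).
\end{equation}

\begin{lem}\label{heat}
Let $1/N\le s\le K/N$. If $\lambda(X)$ and $\lambda(Y)$ are within distance $CN^{\eta/2}$ of $\sqrt{1+t}\,\Lambda_0$, then $|\log M_s(X,Y)|\le C(N^\eta/s+K^4)$.
\end{lem}
\begin{proof}
Divide $X$ and $Y$ by $\sqrt{1+t}$ and divide $\sinh s$ by $1+t$. The last factor in \eqref{mehler} is unchanged. The squared norms of the new matrices are $n+O(N^{1+\eta})$. So the logarithm of the other factors changes by $O(nt^2+nst+tN^{1+\eta})=O(K^4)$. We may thus assume that both spectra are within $CN^{\eta/2}$ of $\Lambda_0$.

By the semigroup property and Cauchy--Schwarz, $M_s(X,Y)$ is at least the square of the Hellinger affinity between $M_{s/2}(X,\cdot)\gamma$ and $M_{s/2}(Y,\cdot)\gamma$. These are rotation averages of two Gaussian measures, and averaging does not decrease the affinity. Choosing $X$ and $Y$ both diagonal and ordered, we get
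\[M_s(X,Y)\ge\exp\big(-|\lambda(X)-\lambda(Y)|^2/4s\big).\]

For the upper bound let $f$ be invariant with $\|f\|=1$. Wang's Harnack inequality \cite{Wang}, which here is Cauchy--Schwarz for a Gaussian shift, reads
\[(T_{s/2}f(X))^2\le T_{s/2}(f^2)(Z)\,e^{|\lambda(X)-\lambda(Z)|^2/s}.\]
Integrate over the $Z$ with $|\lambda(Z)-\Lambda_0|^2\le N^\eta$. By Lemma \ref{rigidity} they have $\gamma$-measure at least $\frac12$. Taking the supremum over $f$ gives $M_s(X,X)\le2e^{CN^\eta/s}$. Finally $M_s(X,Y)^2\le M_s(X,X)M_s(Y,Y)$.
\end{proof}

\begin{prop}\label{positive}
Let $\mathcal G$ be the set of $Y$ such that $P(Y)\ge e^{-N/4}$, $L(Y)\ge P(Y)/2$, and $\frac12P(Y)\le P(Y')\le2P(Y)$ whenever $|Y'-Y|\le N^{-11}$. Then $\gamma(\mathcal G)\to1$.
\end{prop}
\begin{proof}
Put $s=K^{1/32}/N$ and $B=NK^{-1/40}$. Then $sJ$, $N^\eta/s$ and $N^{0.6}$ are all $o(B)$. We have
\[T_sL=\Pi\,\E\,(T_sw)(\cdot+e^sD).\]
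By Lemma \ref{heat}, $\|T_sw\|^2=\iint M_{2s}(X,X')w(X)w(X')\,d\gamma\,d\gamma\le e^{o(B)}$. Lemma \ref{tilt} then gives $\|T_sL\|\le e^{o(B)}$, and so $\|P\|\le e^{sJ}\|T_sL\|\le e^{o(B)}$.

With high probability $|e^sD|^2=\frac13K^2N(1+O(K^{-4}))$. So Lemma \ref{rigidity} applies to $V=e^sD/(\omega\sqrt N)$ with $t'=t$. By Lemma \ref{heat}, $(T_sw)(G+e^sD)\ge e^{-o(B)}$ with high probability. Since $T_sw\ge0$, it follows that $T_sL(G)\ge e^{-o(B)}$ with high probability. By Proposition \ref{poly}, $T_sP(G)\ge e^{-B}$ with high probability.

Let $P^{(j)}$ be the degree $j$ component of $P$, and consider the entire function
\[f(u)=T_uP(G)=\sum_{j\le J}e^{-uj}P^{(j)}(G).\]
By Markov's inequality, $|f|\le e^B$ on the disc $|u|\le4s$ with high probability. Interpolate $f$ at the points $u_l=lN^{-30}/r$, $1\le l\le r$, where $r=\lceil4B\rceil$. By Hermite's formula, the error at $s$ is at most $2e^B3^{-r}\le\frac12e^{-B}$. The Lagrange coefficients at $s$ have total size at most $N^{31r}$. Hence
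\[\max_l|f(u_l)|\ge\tfrac12e^{-B}N^{-31r}=e^{-o(N)}.\]

By Mehler's formula and Lemma \ref{kane}, with high probability $|f(u)|\le2|P(G)|$ for all $0\le u\le N^{-30}$. Thus $|P(G)|\ge e^{-N/4}$. Moreover $|L(G)-P(G)|\le e^{-N/2}$ with high probability, and $L\ge0$. So $P(G)$ is positive and $L(G)\ge P(G)/2$. The last condition is Lemma \ref{kane}.
\end{proof}

\section{Exact solvability}\label{exact}

Put $\epsilon=e^{-K^3}$. Let $X$ belong to the support of $w$, with eigenvectors $u_1,\dots,u_N$. The doubly stochastic matrix $\mathsf J_{ai}=|u_i(a)|^2$ is the transpose of the derivative of $\lambda(X)$ with respect to the diagonal. For $r\in\R^N$ put $R_r=\sum r_iu_iu_i^*$, so that $\mathsf Jr$ is the diagonal of $R_r$.

A \emph{null pair} is a pair of real unit vectors $(r,l)$ with $|\mathsf Jr|\le\epsilon^5$ and $|\mathsf J^Tl|\le\epsilon^5$. Call $X$ \emph{singular} if it has a null pair. Call it \emph{degenerate} if it has a null pair such that $|l_a-l_b|\,|(R_r)_{ab}|\le\epsilon$ for all $a,b$.

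\subsection{Degenerate matrices}

\begin{lem}\label{degenerate}
For Haar distributed eigenvectors, $X$ is degenerate with probability at most $\epsilon^{N/200}$.
\end{lem}
\begin{proof}
Let $(r,l)$ be as in the definition. Since $\mathsf J$ is doubly stochastic, $\sum r_i$ and $\sum l_a$ are $O(\sqrt N\epsilon^5)$. So the entries of each vector have range at least $\frac12N^{-1/2}$.

\emph{First case: at least $0.9N$ of the $r_i$ lie in an interval of length $\sqrt\epsilon$.} Then $r$ is within $2\sqrt\epsilon$ in sup norm of a vector $r'$ that is constant on a set $T$ of at least $0.9N$ indices. We can take $r'$ in a fixed family of cardinality $C^N\epsilon^{-0.05N-1}$. Fix $r'$, and an index $i$ where it differs from that constant by at least $1/N$. Condition on the $u_j$ with $j\notin T$ and $j\ne i$. Then $u_i$ is uniform on the unit sphere of a space of dimension at least $0.9N$.

The inequality $\|\mathsf Jr'\|_\infty\le3\sqrt\epsilon$ determines each $|u_i(a)|$ up to an error $2\sqrt N\epsilon^{1/4}$. It therefore confines $u_i$ to $C^N\epsilon^{-(\beta-1)N/4}$ balls of radius $N^2\epsilon^{1/4}$. Each ball has probability at most $(N^C\epsilon^{1/4})^{0.9\beta N-1}$. The first case thus has probability at most $N^{CN}\epsilon^{0.14N}$.

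\emph{Second case: the opposite holds.} Then a gap of length at least $\sqrt\epsilon/N$ splits the $r_i$ into two groups, each with at least $0.04N$ members. Let $Q$ be the spectral projection of $R_r$ for one group. Similarly, a gap of length at least $\frac12N^{-3/2}$ splits the $l_a$ into groups $S$ and $S^c$, with $1\le|S|\le N/2$. Let $I_S$ be the projection on the coordinates in $S$. Degeneracy gives $|[I_S,R_r]|\le2N^3\epsilon$, hence $|[I_S,Q]|\le N^5\sqrt\epsilon$.

There are at most $4^N$ choices of the two splittings. Fix them, and fix $a\in S$. Then
\[|I_{S^c}Qe_a|^2=Q_{aa}(1-Q_{aa})\,|I_{S^c}v|^2,\]
where $v$ is a uniform unit vector of $e_a^\perp$. One of the three factors must be at most $N^4\epsilon^{1/3}$. By \eqref{small}, the second case has probability at most $N^{CN}\epsilon^{N/150}$.
\end{proof}

Since $\Tr D=0$, \eqref{haar} gives $\E_Ue^{2X^U\cdot D}\le e^{CK^2N\log^2N}$ on the support of $w$. By Cauchy--Schwarz and Lemma \ref{degenerate},
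\begin{equation}\label{degmass}
\int(w\one_{\mathrm{deg}})(Y+D)\,d\gamma(Y)=\int w\one_{\mathrm{deg}}(X)\,e^{X\cdot D-|D|^2/2}d\gamma(X)\le e^{-N}.
\end{equation}

\subsection{The other singular matrices}
A singular matrix that is not degenerate belongs to one of the sets
\[\mathcal T=\mathcal T_{a,b,\zeta}=\big\{X:\text{ some null pair satisfies }|l_a-l_b|\,|\re\zeta(R_r)_{ab}|\ge\epsilon/2\big\},\]
where $a\ne b$, and $\zeta=1$ if $\beta=1$, $\zeta\in\{1,i\}$ if $\beta=2$. Each of the two factors is then at least $\epsilon/4$. Fix $(a,b,\zeta)$. Let $X\mapsto X_\tau$ be conjugation by the one-parameter group of rotations of the coordinates $a,b$ for which
\[\mathsf J(X_\tau)r=\mathsf J(X)r+\big(2\tau\re\zeta(R_r)_{ab}+O(\tau^2)\big)(e_a-e_b).\]
Suppose that $X$ and $X_\tau$ both lie in $\mathcal T$, with null pairs $(r,l)$ and $(r',l')$, and that $|\tau|\le2\epsilon^2$. Taking the scalar product of the last identity with $l'$ gives $|\tau|\le C\epsilon^3$. Consequently, for every $X$,
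\begin{equation}\label{thin}
\text{the set of }\tau\in[-\epsilon^2,\epsilon^2]\text{ with }X_\tau\in\mathcal T\text{ has relative measure at most }C\epsilon .
\end{equation}

Let $f=P^{-1}\one_{\{P\ge e^{-N/3}\}}$. For $X$ in the support of $w$ and $|\tau|\le\epsilon^2$, we have $|X_\tau-X|\le CN\epsilon^2$. By the definition of $\mathcal G$,
\[(\one_{\mathcal G}P^{-1}\gamma)(X-D)\le4\,(f\gamma)(X_\tau-D).\]
Multiply by $w\one_{\mathcal T}(X)$, integrate in $X$, and average over $\tau$. Both $w$ and Lebesgue measure are invariant under $X\mapsto X_\tau$. So \eqref{thin} gives
\[\int(w\one_{\mathcal T})(Y+D)\,\frac{\one_{\mathcal G}(Y)}{P(Y)}\,d\gamma(Y)\le C\epsilon\int w(Y+D)f(Y)\,d\gamma(Y).\]
Now average over $D$. The function $f$ depends only on $Y^\circ$, so the integral on the right becomes $\int Lf\,d\gamma\le1+e^{N/3}\|L-P\|\le2$.

\subsection{Proof of Theorem \ref{main}}
Let $L^{\mathrm{sing}}=\Pi\mathcal A(w\one_{\mathrm{sing}})$. Since $P$ and $L$ depend only on $Y^\circ$, so does membership in $\mathcal G$. Summing the last estimate over $(a,b,\zeta)$ and adding \eqref{degmass}, we get
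\[\int_{\mathcal G}\frac{L^{\mathrm{sing}}}P\,d\gamma\le CN^2\epsilon+e^{N/4-N}\longrightarrow0 .\]
By Proposition \ref{positive}, $L^{\mathrm{sing}}(G)<L(G)$ with high probability.

On this event there are a value of $D$ and a scalar $\tau$ such that $X=G+D+\tau I$ lies in the support of $w$ and is not singular. Comparing traces and using \ref{H1} shows that $|\tau|\le1$ with high probability. Consider the map $d\mapsto\lambda(X+\diag d)$ on $\R^N$. Its value at $0$ is within $\delta$ of $\Lambda$. Its derivative at $0$ is $\mathsf J^T$, whose inverse has norm at most $\epsilon^{-5}$. By \eqref{target}, its second derivative is at most $N^Ce^K$ on the ball of radius $e^{-K}/8$. Since $\delta\epsilon^{-10}N^Ce^K\to0$, the Newton--Kantorovich theorem gives $d$ with $|d|\le2\delta\epsilon^{-5}$ and $\lambda(X+\diag d)=\Lambda$.

The matrix $D_N=(D+\tau I+\diag d)/(\omega\sqrt N)$ has the required spectrum property. Its norm is $O(KN^{-1/2}\log N)$, which is at most $N^{-1/2+\alpha}$. All the estimates were uniform in $\theta$. \qed

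\appendix

\section{Rigidity for small deformations}\label{rig}

\begin{lem}\label{rigidity}
Let $t'\in\{0,t\}$. Let $V$ be deterministic, real, diagonal and traceless, with $\|V\|\le N^{-0.49}$ and $N^{-1}\Tr V^2=t'+O(1/N)$. Then $|\lambda(W_N+V)-\sqrt{1+t'}\,q|^2\le N^{-1+\eta}$ with high probability, uniformly in $V$.
\end{lem}
\begin{proof}
Let $\rho$ be the free convolution of the semicircular distribution with the spectral measure of $V$, and let $\hat q$ be its vector of quantiles. We use the rigidity theorem of \cite[Section 3]{LSSY}, whose Assumptions 2.2 and 2.3 hold here with limiting measure $\delta_0$. It states that $|\lambda(W_N+V)-\hat q|^2\le N^{-1+\varepsilon}$ with high probability, for every fixed $\varepsilon>0$. It remains to show that $|\hat q-\sqrt{1+t'}\,q|^2=O(1/N)$.

The free cumulants of $V$ of order $j$ are at most $(C\|V\|)^j$. The Cauchy transform $\mathsf g$ of $\rho$ extends continuously to $\R$ and satisfies $|\mathsf g|\le1$ \cite{Biane}. Hence
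\[z=1/\mathsf g(z)+(1+t')\mathsf g(z)+e(\mathsf g(z)),\]
where $e$ is analytic, real on the real axis, and $e,e'=O(1/N)$ on the closed unit disc. Let $x$ be a point where $\rho$ has positive density. Imaginary parts give $|\mathsf g(x)|^{-2}=1+t'+O(1/N)$. Real parts then give $x-2(1+t')\re\mathsf g(x)=O(1/N)$.

By the free transportation and logarithmic Sobolev inequalities \cite{BV,LP}, the quadratic Wasserstein distance from $\rho$ to the semicircular distribution of variance $1+t'$ is at most a constant times the $L^2(\rho)$ norm of this difference. So it is $O(1/N)$. The claim follows because quantile functions are monotone and $\sum(q_{i+1}-q_i)^2=O(1/N)$.
\end{proof}

\section{Examples of admissible targets}\label{ex}

We prove Corollary \ref{cor}. By Stieltjes' theorem, $\mathcal H$ is minimal at $h$, and
\[-\mathcal H(h)=\frac12\sum_{j\le N}j\log j-\frac{N(N-1)}4(1+\log N).\]
For $b>0$, let $Z_b$ be the integral of $e^{-b\mathcal H}$ over the Weyl chamber. Mehta's integral and Stirling's formula give
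\begin{equation}\label{mehta}
\log Z_b=-b\mathcal H(h)-N\log N+O_b(N).
\end{equation}
So \ref{H2} holds as soon as $\mathcal H(\theta)-\mathcal H(h)=O(N)$.

In case (1), \ref{H3} is clear. The Plancherel--Rotach asymptotics \cite{DKMVZ} give $|h-q|^2=O(1/N)$, hence \ref{H1}. Also $h_j-h_i\ge c(j-i)/N$ for $i<j$. Put $u_{ij}=(\theta_j-\theta_i)/(h_j-h_i)-1$. Then $|u_{ij}|\le C/(j-i)$ and $1+u_{ij}\ge c$. Since $h$ is a critical point of $\mathcal H$,
\[\mathcal H(\theta)-\mathcal H(h)=\frac N4|\theta-h|^2+\sum_{i<j}\big(u_{ij}-\log(1+u_{ij})\big)=O(N).\]

In case (2), $\theta$ has density $Z_{\beta'}^{-1}e^{-\beta'\mathcal H}$, and we check that it is admissible with high probability. Hypothesis \ref{H1} follows from the rigidity theorem of \cite{BEY}. By \eqref{mehta}, $\E\exp\big(\frac{\beta'}2(\mathcal H(\theta)-\mathcal H(h))\big)=e^{O(N)}$, which gives \ref{H2}. Integrating by parts along $\sum_{j>i}\partial_j$ gives
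\[\E\frac1{\theta_{i+1}-\theta_i}\le\E\sum_{l\le i<j}\frac1{\theta_j-\theta_l}=\frac N2\,\E\sum_{j>i}\theta_j\le CN^2,\]
which gives \ref{H3}. Now condition on $\theta$ and apply Theorem \ref{main}. \qed

\end{document}
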